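\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\cK}{\mathbf{K}}
\newcommand{\cqcb}{\mathbf{QCB}_0}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\link}{\rightsquigarrow}
\newcommand{\fold}{\mathrm{fold}}
\newcommand{\unfold}{\mathrm{unfold}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\down}{\mathord{\downarrow}}

\begin{document}

\title[Positive induction and polymorphism]{Compactly generated spaces defined by positive induction and polymorphism}
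\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polymorphic $\lambda$-calculus has no non-trivial model in which types are sets and function types contain all functions. We show that every set of compactly generated $T_0$ spaces is contained in a relationally parametric model in which types are topological spaces and function types are the usual mapping spaces. No countability assumption is needed.

We deduce that every positive operation on compactly generated $T_0$ spaces has an initial algebra and a final coalgebra. The same holds for weak Hausdorff spaces, and it fails as soon as a parameter which is not $T_0$ is allowed. If the parameters are $qcb_0$ spaces, then so are the two fixed points. In the strictly positive case, the initial algebra is the fixed point constructed by Køber.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Consider an equation $X\cong\Gamma(X)$ between topological spaces, where $\Gamma$ is built from fixed spaces by sums, products and function spaces. It is \emph{strictly positive} if $X$ never occurs to the left of an arrow, as in $X\cong D+[E\Rightarrow X]$. Using domain representations, Køber \cite{Kob} constructed a canonical solution of every such equation among the $qcb_0$ spaces, the $T_0$ quotients of countably based spaces. He left open whether this solution is a least fixed point, and he proposed the study of positive equations in general.

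A typical positive equation is
\[ X\cong D+[[X\Rightarrow E]\Rightarrow E]. \]
For sets, Cantor's theorem excludes a solution as soon as $E$ has two elements. This obstruction is the reason why the polymorphic $\lambda$-calculus has no set-theoretic model. Reynolds \cite{Rey83} had proposed to interpret $\forall\xi.T$ by the families of elements which preserve all relations. He then found that the type $\forall\xi.(\Gamma\to\xi)\to\xi$ would produce a fixed point of the double power set operation \cite{Rey84,RP}. So the general question behind positive induction is which spaces can occur as types in a model of polymorphism with the ordinary function spaces.

There are models whose types are domains \cite{CGW}, and there are set-like models in constructive mathematics \cite{Pit87,Hyl}. The result closest to ours is that of Battenfeld, Schröder and Simpson \cite{BSS}. The category $\cqcb$ can be identified with a category of partial equivalence relations over $\mathcal P\omega$, and it inherits a model of polymorphism from there. By Hyland's completeness theorem \cite{Hyl}, this also gives initial algebras \emph{within} $\cqcb$ for positive operations, a fact which we regard as known. The identification depends on countability \cite{MS,Sch}. Partial equivalence relations over larger lattices have function spaces which are in general not topological \cite{BBS}. Admissible domain representations have been studied for uncountable bases \cite{Ham}, but the Cartesian closed category obtained there is again countably based. We know of no corresponding result for arbitrary compactly generated spaces.

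In this paper we show that the $T_0$ axiom is the only restriction.
\begin{enumerate}[(1)]
\item Every set of compactly generated $T_0$ spaces lies in a full subcategory, closed under the usual finite sums, finite products and function spaces, which is a relationally parametric model of the polymorphic $\lambda$-calculus (theorem~\ref{t_model}).
\item Every positive operation has an initial algebra and a final coalgebra in the category of \emph{all} compactly generated $T_0$ spaces (theorem~\ref{t_fixed}). The $T_0$ axiom cannot be omitted (corollary~\ref{c_sharp}).
\item These fixed points are $qcb_0$ spaces when the parameters are, and Køber's fixed point is the initial algebra (theorem~\ref{t_qcb}).
\end{enumerate}
The first two results also hold with $T_1$, weak Hausdorff or Hausdorff in place of $T_0$. In particular, they apply to the standard convenient category of algebraic topology.

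The proof has three parts. First, we replace countable pseudobases by pseudobases of size $\kappa$, where $\kappa$ is a strong limit cardinal of countable cofinality. Such a pseudobase splits into countably many small layers. We record these layers as \emph{labels} of points, and a continuous map on a compact space stays continuous if we change a sequence of its values while respecting more and more of their labels. Secondly, we add one clause to Reynolds' definition: a polymorphic element must vary continuously when its type argument varies in a continuous family of spaces. The main difficulty is to show that the resulting space has a pseudobase of size $\kappa$, although it is cut out of a product with far more than $\kappa$ factors. We label a polymorphic element by the set of labels of all its instances. Thirdly, we use induction and coinduction on families to show that the types of least and greatest fixed points do not depend on $\kappa$.

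Several ingredients have a history. Pseudobases and their behaviour under function spaces go back to Michael \cite{Mic}. Our families are quasi-topological spaces in the sense of Spanier \cite{Spa}, used as Kripke relations of varying arity \cite{JT}, and their closure condition resembles that of \cite{Pit00}. Lemma~\ref{l_replace} is related to the observation of Escardó and Streicher \cite{ES} that any sequence of types can be made to converge to any type. The relational part of the model and the encodings of fixed points are standard \cite{Rey83,RP,PA}.

Section~\ref{s_back} fixes the terminology. In section~\ref{s_fam} we study families of spaces and construct the models, and in section~\ref{s_ind} we apply them to positive induction. Three verifications are stated as claims and carried out in appendix~\ref{a_claims}. Appendix~\ref{a_not} lists the notation. We work in ZFC.

\section{Background}\label{s_back}

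\noindent For compactly generated spaces without separation axioms we refer to \cite{ELS}, and for $qcb_0$ spaces to \cite{BSS,Sch}.

\subsection{Compactly generated spaces}

A \emph{probe} of a topological space $X$ is a continuous map from a compact Hausdorff space into $X$. The space $X$ is \emph{compactly generated} if its topology is final for its probes. These spaces form a Cartesian closed category. Products and subspaces are always taken in this category, so they have the same probes as the ordinary ones. The exponential $[X\Rightarrow Y]$ consists of all continuous maps, and a map $H\to[X\Rightarrow Y]$ on a compact Hausdorff space is a probe if and only if its transpose $H\times X\to Y$ is continuous. For such $H$, the functor $H\times-$ is the ordinary product, and it preserves sums and quotient maps.

Throughout, $\cS$ is the category of compactly generated spaces satisfying one fixed axiom among $T_0$, $T_1$, weak Hausdorff and Hausdorff. A \emph{space} is an object of $\cS$. The category $\cS$ is closed under finite sums, and it contains every compactly generated space whose points are separated by continuous maps into members of $\cS$. Hence it is closed under products, subspaces and exponentials.

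We write $x\sqsubseteq y$ for the specialisation order, so $\down y=\{x:x\sqsubseteq y\}$ is the closure of $y$. The one-point and Stone--\v Cech compactifications of $\nat$ are $\nat_\infty$ and $\beta\nat$.

A $T_0$ space is $qcb_0$ if and only if it is sequential and has a countable family of subsets with the following property: whenever $x_n\to x\in U$ with $U$ open, some member of the family is included in $U$ and contains $x$ and almost all $x_n$ \cite{Sch}. Finite sums, finite products and exponentials in $\cqcb$ agree with those of compactly generated spaces \cite{ELS}.

\subsection{Types and positive operations}

\emph{Types} are generated by
\[ T::=\xi\mid D\mid T+T\mid T\times T\mid T\to T\mid\forall\xi.T, \]
where $\xi$ is a type variable and the constant $D$ is a space. \emph{Terms} are those of the polymorphic $\lambda$-calculus with sums and products. An occurrence of a variable is \emph{positive} if it lies to the left of an even number of arrows, and \emph{negative} otherwise.

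A \emph{positive operation} is a type $\Gamma$ without quantifiers whose only variable $\xi$ has no negative occurrence. Its constants are called its \emph{parameters}. Each subexpression of $\Gamma$ defines a covariant or contravariant functor on $\cS$, where $S\to T$ sends a map $h$ to $f\mapsto T(h)\circ f\circ S(h)$. In particular, $\Gamma$ is an endofunctor. An \emph{algebra} is a continuous map $\Gamma(X)\to X$, and a \emph{coalgebra} is a continuous map $X\to\Gamma(X)$. Initial algebras and final coalgebras are homeomorphisms, and they are the \emph{least} and \emph{greatest fixed points} of $\Gamma$.

\section{Families of spaces}\label{s_fam}

\noindent We call an infinite cardinal \emph{suitable} if it is a strong limit of cofinality $\omega$. Thus $\omega$ and $\beth_\omega$ are suitable, and there are arbitrarily large suitable cardinals. In this section we fix a suitable $\kappa$ and cardinals $\kappa_0<\kappa_1<\cdots$ with supremum $\kappa$.

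\subsection{Pseudobases and gauges}

\begin{defi}
A \emph{pseudobase} for a space $X$ is a family $\mathsf P$ of subsets such that, whenever the image of a probe $x:H\to X$ lies in an open set $U$, we have $x[H]\subseteq P\subseteq U$ for some $P\in\mathsf P$. A \emph{$\kappa$-space} is a space with a pseudobase of size at most $\kappa$. The $\kappa$-spaces form a full subcategory $\cK_\kappa$ of $\cS$.
\end{defi}

The power set of $X$ is a pseudobase. Hence every set of spaces is contained in some $\cK_\kappa$. A \emph{base} will mean a compact Hausdorff space of cardinality at most $2^{2^\kappa}$. Bases are closed under finite products and closed subspaces, and they include $\nat_\infty$ and $\beta\nat$.

\begin{lem}\label{l_small}
\begin{enumerate}[(1)]
\item A $\kappa$-space has at most $2^\kappa$ points.
\item The topology of a $\kappa$-space is final for the probes defined on bases.
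\item If $\cS$ is the category of compactly generated $T_0$ spaces, then $\cK_\omega=\cqcb$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{P_\alpha\}_{\alpha<\kappa}$ be a pseudobase for $X$. It separates points because $X$ is $T_0$, which gives (1).

For (2), let $C\subseteq X$ have a closed preimage under every probe defined on a base. Let $x:H\to X$ be any probe and let $h$ be in the closure of $x^{-1}C$. Let $Q$ be the set of $\alpha$ for which $x^{-1}P_\alpha$ is a neighbourhood of $h$, and choose closed neighbourhoods $W_\alpha\subseteq x^{-1}P_\alpha$ of $h$ for $\alpha\in Q$. For each $n$, choose a set $E_n\subseteq x^{-1}C$ of size less than $\kappa$ which meets every finite intersection of the $W_\alpha$ with $\alpha\in Q\cap\kappa_n$. By compactness, some $h_n\in\overline{E_n}$ lies in all these $W_\alpha$. Since $\overline{E_n}$ is a base, $x(h_n)\in C$. Every neighbourhood of $x(h)$ includes some $P_\alpha$ with $\alpha\in Q$, so $x(h_n)\to x(h)$. Hence $x(h)\in C$, and $C$ is closed.

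If $\kappa=\omega$, the sets $E_n$ are finite, and the argument only needs $C$ to be sequentially closed. Thus an $\omega$-space is sequential, and therefore $qcb_0$.

Conversely, let $X$ be $qcb_0$, with a countable family as in section~\ref{s_back}. We show that its finite unions form a pseudobase. Let $K\subseteq U$ with $K$ compact and $U$ open, and let $P_0,P_1,\dots$ list the members included in $U$. Suppose that there are $y_n\in K\setminus(P_0\cup\dots\cup P_n)$ for all $n$. No subsequence of $(y_n)$ converges to a point of $U$. Raising the terms of a sequence in the order $\sqsubseteq$ preserves its limits, so the sets $U\cap\bigcup_{n\ge m}\down y_n$ are sequentially closed in $U$ and have empty intersection. They are then closed in $U$, they decrease, and they all meet $K$. This contradicts compactness.
\end{proof}

We will need to compare points of different spaces. For this purpose we restate the existence of a pseudobase in terms of labels.

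\begin{defi}
A \emph{$\kappa$-scale}, or just \emph{scale}, is a set $L$ with a decreasing sequence of preorders ${\le_0}\supseteq{\le_1}\supseteq\cdots$, each with fewer than $\kappa$ equivalence classes. For functions $\lambda,\lambda'$ from a countable set $A$ into $L$, we write $\lambda\preceq\lambda'$ if, for each $n$, we have $\lambda(a)\le_n\lambda'(a)$ for all but finitely many $a$.
\end{defi}

The relation $\preceq$ is a preorder. If $\lambda\preceq\lambda'$, then after discarding finitely many elements of $A$ we can choose a finite-to-one function $n:A\to\nat$ with $\lambda(a)\le_{n(a)}\lambda'(a)$ for all $a$. The converse is clear.

Scales have products, disjoint unions and opposites $L^{\mathrm{op}}$, formed level by level. The power set $\mathcal P(L)$ of a scale is a scale under
\[ E\le_nE'\iff\forall\lambda'\in E'\ \exists\lambda\in E\ (\lambda\le_n\lambda'), \]
because the class of $E$ depends only on the classes which $E$ meets, and $\kappa$ is a strong limit. The \emph{standard scale} $\LL$ consists of the subsets of $\kappa$, with $\lambda\le_n\lambda'$ if $\lambda\cap\kappa_n\subseteq\lambda'$.

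\begin{defi}
A \emph{labelling} of a space $X$ is a map $\ell$ from $X$ into a scale such that $x\sqsubseteq y$ implies $\ell x\le_n\ell y$ for all $n$. A \emph{perturbation} of $x:H\to X$ is a map $x':H\to X$ which agrees with $x$ outside a countable set $A$ of isolated points of $H$ and satisfies $\ell x\preceq\ell x'$ on $A$. The labelling is a \emph{gauge} if every perturbation of a probe is a probe.
\end{defi}

\begin{lem}\label{l_gauge}
\begin{enumerate}[(1)]
\item Every $\kappa$-space has a gauge in $\LL$.
\item Let $X$ be labelled in a $\kappa$-scale. If every perturbation of a probe $\beta\nat\to X$ is a probe, then $X$ is a $\kappa$-space.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\{P_\alpha\}_{\alpha<\kappa}$ be a pseudobase. We may close each $P_\alpha$ upwards under $\sqsubseteq$. Put $\ell x=\{\alpha:x\in P_\alpha\}$. Let $x'$ be a perturbation of a probe $x$ at $A$, let $h\notin A$, and let $U$ be an open neighbourhood of $x(h)$. There are a closed neighbourhood $W$ of $h$ and an $\alpha$ with $x[W]\subseteq P_\alpha\subseteq U$. As $\alpha<\kappa_n$ for some $n$, we have $x'(a)\in P_\alpha$ for all but finitely many $a\in A\cap W$. So $x'$ is continuous at $h$. It is trivially continuous at the points of $A$.

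(2) There are at most $\kappa$ sets $\ell^{-1}E$ with $E$ upwards closed for some $\le_n$. We show that they form a pseudobase. Let $x:H\to X$ be a probe with image in an open set $U$. If none of these sets lies between $x[H]$ and $U$, there are $h_n\in H$ and $y_n\notin U$ with $\ell x(h_n)\le_n\ell y_n$. Extend $n\mapsto h_n$ to a continuous map $v:\beta\nat\to H$, and replace the value of $xv$ at each $n$ by $y_n$. The result is a probe. The preimage of $U$ under it is $\beta\nat\setminus\nat$, which is not open.
\end{proof}

\subsection{Families}

All maps between bases are assumed to be continuous. Let $\{X_j\}_{j\in J}$ be spaces indexed by the points of a base $J$, and let $u:H\to J$ be a map of bases. A \emph{section over $u$} is a function $x$ on $H$ with $x(h)\in X_{u(h)}$.

Suppose that some sections have been declared \emph{continuous}. A \emph{test} over a map of bases $w:G\to J$ is a choice of subsets $U_g\subseteq X_{w(g)}$ such that, for every map of bases $v:G'\to G$ and every continuous section $y$ over $wv$, the set $\{g':y(g')\in U_{v(g')}\}$ is open. A section $x$ over $u:H\to J$ \emph{fails} a test $U$ over $uv$, where $v:G\to H$, if $\{g:x(vg)\in U_g\}$ is not open.

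\begin{defi}
A \emph{family} $X$ over $J$ consists of spaces $X_j$, its \emph{fibres}, and a notion of continuous section such that:
\begin{enumerate}[(F1)]
\item if $x$ is continuous over $u$, then $xv$ is continuous over $uv$ for every map of bases $v$;
\item if $u$ is constant with value $j$, the continuous sections over $u$ are the probes of $X_j$;
\item every section which is not continuous fails some test.
\end{enumerate}
Given labellings of all fibres in one scale, perturbations of a section over $u$ are defined as before, and they are sections over the same $u$. The labellings form a \emph{gauge} if perturbations of continuous sections are continuous. A \emph{$\kappa$-family} is a family with a gauge in some $\kappa$-scale.
\end{defi}

Families and gauges pull back along maps of bases, and we write $u^*X$ for the pullback. A space $D$ determines a \emph{constant family} $\Delta D$ over any base, whose continuous sections are the probes. By (F2), every pullback along a constant map is a constant family. By lemma~\ref{l_gauge}, the fibres of a $\kappa$-family are $\kappa$-spaces, and $\kappa$-families over the one-point base are just $\kappa$-spaces.

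It follows from (F3) that a section is continuous if it is continuous on each member of a finite closed cover. In particular, we may discard finitely many isolated points when we check continuity.

\begin{lem}\label{l_standard}
Every $\kappa$-family has a gauge in $\LL$.
\end{lem}

\begin{proof}
Let $\ell$ be a gauge in $L$. Choose disjoint bounded sets $K_n\subseteq\kappa$ and list the principal upper sets of $\le_n$ as $\{E_\alpha\}_{\alpha\in K_n}$. Put $e(\lambda)=\{\alpha\in\bigcup_nK_n:\lambda\in E_\alpha\}$. Then $e\ell$ is a labelling. If $K_n\subseteq\kappa_m$, then $e(\lambda)\le_me(\lambda')$ implies $\lambda\le_n\lambda'$. So every perturbation for $e\ell$ is one for $\ell$.
\end{proof}

The next lemma reduces questions of continuity to sequences of isolated points. Let $\{H_a\}_{a\in A}$ be countably many disjoint clopen subsets of a base $H$, and write $H_*$ for the complement of their union. A \emph{transversal} is a set $B\subseteq\bigcup_aH_a$ with at most one point in each $H_a$. The set $H_*\cup B$ is then closed, and the points of $B$ are isolated in it. An infinite transversal is never closed, since it is not compact.

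\begin{lem}\label{l_thin}
\begin{enumerate}[(1)]
\item Suppose that $C\subseteq H$ is not closed, but meets $H_*$ and each $H_a$ in a closed set. Then there is a closed $W\subseteq H$ such that $W\cap C$ is an infinite transversal and $W\setminus C\subseteq H_*$.
\item A section of a family, defined on $H$, is continuous if it is continuous on each $H_a$ and on $H_*\cup B$ for each transversal $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $h\in\overline C\setminus C$ and a closed neighbourhood $V$ of $h$ which misses $C\cap H_*$. The set $V\cap C$ is not closed, so it meets infinitely many $H_a$. Choose an infinite transversal $B\subseteq V\cap C$ and put $W=V\cap(H_*\cup B)$.

(2) Suppose that the section $x$ fails a test $U$ along $v:G\to H$, so that $C=\{g:x(vg)\notin U_g\}$ is not closed. Part (1) applies to $C$ and the sets $v^{-1}H_a$. Let $W$ be the set it provides. Then $B=v[W\cap C]$ is a transversal and $v[W]\subseteq H_*\cup B$. So $xv$ is continuous on $W$, and $W\cap C$ is closed. This is impossible for an infinite transversal.
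\end{proof}

\subsection{Links}

We now allow a perturbation to move a section from one family into another.

\begin{defi}
Let $A$ be a countable set of isolated points of $J$. Let $X$ and $X'$ be families over $J$ with the same restriction to $J\setminus A$, whose fibres over $A$ are labelled in one scale. We say that $X$ is \emph{linked to} $X'$ at $A$, and write $X\link X'$, if the following holds whenever $u:H\to J$ is injective on $B=u^{-1}A$. If $x$ is a continuous section of $X$ over $u$, and $x'$ is a section of $X'$ over $u$ with $x'=x$ outside $B$ and $\ell x\preceq\ell x'$ on $B$, then $x'$ is continuous.
\end{defi}

A link at $A$ pulls back to a link at $u^{-1}A$ along any such $u$. Moreover, labellings of the fibres of $X$ form a gauge if and only if $u^*X\link u^*X$ for every $u:H\to J$ and every countable set of isolated points of $H$.

The following lemma says that countably many isolated fibres can be replaced by arbitrary labelled spaces.

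\begin{lem}\label{l_replace}
Let $X$ be a $\kappa$-family over $J$, let $A$ be a countable set of isolated points of $J$, and let $Y_a$ be a $\kappa$-space for each $a\in A$. Suppose that all $X_a$ and $Y_a$ with $a\in A$ are labelled in one $\kappa$-scale. Then there is a $\kappa$-family $Y$, with the fibres $Y_a$ over $A$ and equal to $X$ over $J\setminus A$, such that:
\begin{enumerate}[(1)]
\item $Y\link X$;
\item if $Y'$ has the same fibres and labellings as $Y$, and $Y'\link X$, then every continuous section of $Y'$ is a continuous section of $Y$;
\item if $X\link X$, then $X\link Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u:H\to J$, put $H_a=u^{-1}(a)$. We declare a section $y$ of $Y$ over $u$ to be continuous if:
\begin{enumerate}[(a)]
\item $y$ is a probe of $Y_a$ on each $H_a$; and
\item for each transversal $B$, every section $x$ of $X$ on $H_*\cup B$ with $x=y$ on $H_*$ and $\ell y\preceq\ell x$ on $B$ is continuous.
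\end{enumerate}
The case $B=\emptyset$ shows that $Y$ and $X$ agree over $J\setminus A$, and (F2) follows. A map $v:G\to H$ sends transversals injectively to transversals. Hence each section which (b) considers for $yv$ is the pullback of one which it considers for $y$, and this gives (F1).

\begin{claim}\label{cl_test}
$Y$ satisfies (F3).
\end{claim}

\begin{claim}\label{cl_gauge}
$Y$ has a gauge in a $\kappa$-scale.
\end{claim}

Both claims are proved in appendix~\ref{a_claims}. Statement (1) is a case of (b). A continuous section of $Y'$ satisfies (a) by (F1) and (F2), and it satisfies (b) because $Y'\link X$. This proves (2).

For (3), let $u$ be injective on $u^{-1}A$, let $x$ be a continuous section of $X$ over $u$, and let $y$ agree with $x$ on $H_*$ and satisfy $\ell x\preceq\ell y$ elsewhere. Condition (a) is trivial. If $x'$ is a section as in (b), then $\ell x\preceq\ell y\preceq\ell x'$ on its transversal, so $x'$ is continuous because $X\link X$.
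\end{proof}

\subsection{The interpretation of types}

Let $\UU$ be the set of $\kappa$-spaces whose points are ordinals below $2^\kappa$. By lemma~\ref{l_small}, it contains a copy of every $\kappa$-space. The constants of types and the fibres of the families assigned to type variables are taken from $\UU$. Once a constructed space has been shown to be a $\kappa$-space, we identify it with a copy in $\UU$, chosen as a function of that space alone. Bases form a set up to homeomorphism, so all quantifiers below range over sets.

By induction on a type $T$, we define:
\begin{itemize}
\item a space $T[\rho]$, for each assignment $\rho$ of $\kappa$-spaces to the variables;
\item a relation $T[R]\subseteq T[\rho]\times T[\rho']$, for each assignment $R$ of arbitrary relations between $\rho$ and $\rho'$;
\item a family $T[X]$ with fibres $T[X_j]$, for each assignment $X$ of $\kappa$-families over one base $J$.
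\end{itemize}

A variable is interpreted by the assignment. A constant $D$ is interpreted by the space $D$, the equality relation and the family $\Delta D$.

Sums and products have their usual meaning on spaces and relations. A section of a product is continuous if both components are. A section of a sum is continuous if its domain splits into two clopen sets on which it is a continuous section of the left and of the right summand, respectively.

The space $(S\to T)[\rho]$ is $[S[\rho]\Rightarrow T[\rho]]$. Two functions are related if they send related arguments to related values. A section $f$ over $u:H\to J$ is continuous if, for every $v:G\to H$ and every continuous section $x$ of $S[X]$ over $uv$, the section $g\mapsto f(vg)(x(g))$ is continuous.

It remains to treat $\forall\xi.T$. We write the value assigned to $\xi$ last. A tuple $t\in\prod_{Y\in\UU}T[\rho,Y]$ is \emph{parametric} for $\rho$ if $(t_Y,t_{Y'})\in T[{=},R]$ for all $Y,Y'\in\UU$ and $R\subseteq Y\times Y'$. Let $u:H\to J$, and let $t(h)$ be parametric for $X_{u(h)}$ for each $h\in H$. We call $t$ \emph{uniform} if, for every $v:G\to H$ and every $\kappa$-family $Y$ over $G$,
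\[ g\mapsto t(vg)_{Y_g} \]
is a continuous section of $T[(uv)^*X,Y]$ over the identity of $G$.
\begin{itemize}
\item The points of $(\forall\xi.T)[\rho]$ are the parametric tuples which are uniform as functions on the one-point base. The topology is final for the uniform functions from bases into this set. Here $\rho$ is regarded as an assignment of families over a point.
\item Points $t,t'$ are related by $(\forall\xi.T)[R]$ if $(t_Y,t'_{Y'})\in T[R,R']$ for all $Y,Y'$ and $R'\subseteq Y\times Y'$.
\item The continuous sections of $(\forall\xi.T)[X]$ are the uniform ones.
\end{itemize}
The topology is compactly generated. Taking $Y$ constant shows that the projections $t\mapsto t_Y$ are continuous. They separate points, so we have defined an object of $\cS$.

Types also act on labellings. Fix a gauge for each constant and a scale for each free variable. We define a scale $L_T$, and a labelling of $T[\rho]$ in $L_T$ whenever the spaces of $\rho$ are labelled in the given scales. Variables and constants keep their labels. Sums and products use disjoint unions and products of scales. The remaining cases are
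\begin{align*}
L_{S\to T}&=\mathcal P(L_S^{\mathrm{op}}\times L_T), & \ell f&=\{(\ell x,\ell f(x)):x\in S[\rho]\},\\
L_{\forall\xi.T}&=\mathcal P(L_T), & \ell t&=\{\ell t_Y: Y\in\UU\text{ with any labelling in }\LL\},
\end{align*}
where the bound variable has the scale $\LL$. These maps are labellings because evaluations and projections are continuous, hence monotone. What matters is that $L_T$ does not depend on $\rho$.

\begin{prop}\label{p_types}
Let $T$ be a type, and let $X$ and $X'$ be assignments of $\kappa$-families over $J$.
\begin{enumerate}[(1)]
\item $T[X]$ is a family, and $T[u^*X]=u^*T[X]$ for all $u:H\to J$.
\item Let $A$ be a countable set of isolated points of $J$. Suppose that $X$ and $X'$ agree over $J\setminus A$ and are labelled over $A$ in the same scales. If $X_\xi\link X'_\xi$ for each free variable with a positive occurrence in $T$, and $X'_\xi\link X_\xi$ for each one with a negative occurrence, then $T[X]\link T[X']$.
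\item Gauges for the families in $X$ induce a gauge for $T[X]$. In particular, $T[X]$ is a $\kappa$-family, and each $T[\rho]$ is a $\kappa$-space.
\end{enumerate}
\end{prop}

\proof
We prove the three statements together by induction on $T$. The first is verified in appendix~\ref{a_claims}.

\begin{claim}\label{cl_family}
Statement (1) holds for $T$ if the proposition holds for its proper subexpressions.
\end{claim}

Statement (3) follows from (1) and (2), since a gauge is the same as a link from every pullback to itself. So we concentrate on (2).

For a variable it is the hypothesis, and for a constant it is the property of a gauge. Products are treated componentwise. For a sum, the relation $\ell x\preceq\ell x'$ forces $x$ and $x'$ into the same summand at all but finitely many points. We discard those points and apply the induction hypothesis on the two clopen pieces.

In the two remaining cases, let $u:H\to J$ be injective on $B=u^{-1}A$. Let $t$ be a continuous section over $u$ for $X$, and let $t'$ be a section over $u$ for $X'$ with $t'=t$ outside $B$ and $\ell t\preceq\ell t'$ on $B$. After discarding finitely many points, we have a finite-to-one function $n$ with
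\begin{equation}\label{e_close}
\ell t(b)\le_{n(b)}\ell t'(b)\qquad(b\in B).
\end{equation}
For $v:G\to H$, we will use lemma~\ref{l_thin}(2) with the clopen sets $v^{-1}(b)$, where $b\in B$.

\emph{The type $S\to T$.} Let $x'$ be a continuous section of $S[X']$ over $uv$. We must show that $y'(g)=t'(vg)(x'(g))$ is continuous. On $v^{-1}(b)$ it is the composite of a probe with the continuous function $t'(b)$. So we may assume that $G=G_*\cup C$ for a transversal $C$. By \eqref{e_close}, for each $c\in C$ there is $x(c)\in S[X_{uv(c)}]$ with
\[ \ell x'(c)\le_{n(vc)}\ell x(c)\qquad\text{and}\qquad\ell\bigl(t(vc)(x(c))\bigr)\le_{n(vc)}\ell y'(c). \]
Put $x=x'$ on $G_*$. By induction, $S[X']\link S[X]$, so $x$ is continuous. Hence $g\mapsto t(vg)(x(g))$ is continuous. By induction, $T[X]\link T[X']$, so $y'$ is continuous.

\emph{The type $\forall\xi.T$.} Let $Y'$ be a $\kappa$-family over $G$. By lemma~\ref{l_standard}, we may give it a gauge in $\LL$. We must show that $y'(g)=t'(vg)_{Y'_g}$ is continuous. On $v^{-1}(b)$ this holds because the point $t'(b)$ is uniform. So we may again assume that $G=G_*\cup C$. By \eqref{e_close}, for each $c\in C$ there is a space $Y_c\in\UU$, labelled in $\LL$, with
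\[ \ell\bigl(t(vc)_{Y_c}\bigr)\le_{n(vc)}\ell y'(c). \]
Lemma~\ref{l_replace} gives a $\kappa$-family $Y$ over $G$ with these fibres over $C$, equal to $Y'$ over $G_*$, such that $Y\link Y'\link Y$ at $C$. The given links pull back along $uv$ to links at $C$. By induction,
\[ T[(uv)^*X,Y]\link T[(uv)^*X',Y']. \]
The section $g\mapsto t(vg)_{Y_g}$ is continuous because $t$ is uniform. Hence $y'$ is continuous. \qed

\subsection{A parametric model}

\begin{lem}\label{l_subst}
\begin{enumerate}[(1)]
\item $T[{=}]$ is the equality relation on $T[\rho]$.
\item On spaces, relations and families, substituting a type $S$ for a variable has the same effect as assigning the interpretation of $S$ to that variable.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are inductions on $T$ in which only the quantifier needs attention. In (1), each point is related to itself because it is parametric. Related points are equal, as we see by taking $R'$ to be equality. In (2), the two notions of parametric tuple agree by (1) for $S$. The two notions of uniformity agree because $S[(uv)^*X]=(uv)^*S[X]$.
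\end{proof}

We identify a context $\Theta$ with the product of its types.

\begin{thm}\label{t_model}
For every suitable $\kappa$, the category $\cK_\kappa$ is closed under the finite sums, finite products and exponentials of compactly generated spaces, and with these operations it is a relationally parametric model of the polymorphic $\lambda$-calculus. More precisely, types denote $\kappa$-spaces, lemma~\ref{l_subst} holds, and each term $\Theta\vdash M:T$ denotes continuous maps $M_\rho:\Theta[\rho]\to T[\rho]$ such that:
\begin{enumerate}[(1)]
\item pairs in $\Theta[R]$ are sent to pairs in $T[R]$;
\item continuous sections of $\Theta[X]$ are sent to continuous sections of $T[X]$;
\item the $\beta$- and $\eta$-laws hold for all type constructors.
\end{enumerate}
Every set of spaces is contained in one of these models.
\end{thm}

\begin{proof}
The statements about types are proposition~\ref{p_types}. We define $M_\rho$ and prove (1) and (2) by induction on $M$. Continuity of $M_\rho$ follows at each step from (2) over a point, by lemma~\ref{l_small}(2).

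Variables, pairs, projections, injections, case distinctions, application and abstraction receive their set-theoretic meaning. For these, (1) and (2) follow directly from the definitions. A case distinction uses the fact that continuity can be checked on two complementary clopen sets.

If $M:\forall\xi.T$, its instance at $S$ sends $\gamma$ to $M_\rho(\gamma)_{S[\rho]}$. Property (1) follows by using the relation $S[R]$. Property (2) follows by using the pullback of $S[X]$, which is a $\kappa$-family by proposition~\ref{p_types}. Lemma~\ref{l_subst}(2) identifies the types of the results.

If $\xi$ is not free in $\Theta$, the term $\Lambda\xi.M$ sends $\gamma$ to $(M_{\rho,Y}(\gamma))_{Y\in\UU}$. This tuple is parametric by (1) for $M$, since $\Theta[{=},R]$ is equality. A continuous section of $\Theta[X]$ is sent to a uniform function by (2) for $M$, since $\Theta[(uv)^*X,Y]=(uv)^*\Theta[X]$. In particular, each value is a point of $(\forall\xi.T)[\rho]$, and (2) holds. Property (1) is inherited from $M$.

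Finally, (3) holds because terms are interpreted by actual functions and tuples, and the interpretation commutes with substitution.
\end{proof}

Every set, as a discrete space, belongs to one of these models. This is consistent with Reynolds' theorem, since the space of functions between two discrete spaces is in general not discrete.

\begin{rem}
Some restriction on $\kappa$ is needed even for exponentials. Let $D$ be a discrete space of regular uncountable size $\kappa$. There are $\kappa^+$ functions $D\to D$ any two of which agree at fewer than $\kappa$ arguments. Any countably many of them take pairwise different values at some argument, so the image of a probe of $[D\Rightarrow D]$ contains only finitely many of them. They therefore form a closed discrete set, and $[D\Rightarrow D]$ has no pseudobase of size $\kappa$.
\end{rem}

\section{Positive induction}\label{s_ind}

\noindent Let $\Gamma$ be a positive operation, and put
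\[ \mu\Gamma=\forall\xi.(\Gamma\to\xi)\to\xi,\qquad
\nu\Gamma=\forall\eta.\bigl(\forall\xi.(\xi\to\Gamma)\to\xi\to\eta\bigr)\to\eta. \]
We first recall why these types give fixed points within each model. The argument is the usual one, see \cite{RP,PA}.

\begin{lem}\label{l_encode}
Let $\kappa$ be suitable, and let the parameters of $\Gamma$ be $\kappa$-spaces. The interpretations $I$ and $Z$ of $\mu\Gamma$ and $\nu\Gamma$ carry an initial algebra $\inn$ and a final coalgebra $\out$ in $\cK_\kappa$. The unique homomorphisms to an algebra $(X,\alpha)$ and from a coalgebra $(X,\gamma)$ are
\[ \fold_\alpha(t)=t_X(\alpha),\qquad\unfold_\gamma(x)_Y(k)=k_X(\gamma)(x). \]
\end{lem}

\begin{proof}
By induction on $\Gamma$, its action on maps is given by a term, and it sends the graph of a continuous map $h$ to the graph of $\Gamma(h)$. For contravariant subexpressions one obtains the converse of the graph. All maps below are given by terms, so they are well defined and continuous.

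Put $\inn(y)_X(\alpha)=\alpha(\Gamma(\fold_\alpha)(y))$. Then $\fold_\alpha$ is a homomorphism. If $h:(X,\alpha)\to(Y,\beta)$ is a homomorphism, parametricity along its graph gives $h\circ\fold_\alpha=\fold_\beta$. In particular, $\fold_\beta\circ\fold_{\inn}=\fold_\beta$ for all $\beta$, so $\fold_{\inn}$ is the identity. Hence every homomorphism $(I,\inn)\to(Y,\beta)$ equals $\fold_\beta$.

For a continuous $f:Z\to Y$, let $k^f$ be the polymorphic function with $k^f_X(\gamma)=f\circ\unfold_\gamma$. Parametricity of $z\in Z$ along the graph of $f$ gives $f(z_Z(k^{\mathrm{id}}))=z_Y(k^f)$. For $f(z')=z'_Y(k)$ we have $k^f=k$, and it follows that $z_Z(k^{\mathrm{id}})=z$. Thus $f(z)=z_Y(k^f)$, and $f$ is determined by the maps $f\circ\unfold_\gamma$.

Put $\out(z)=z_{\Gamma(Z)}(k)$, where $k_X(\gamma)=\Gamma(\unfold_\gamma)\circ\gamma$. Then $\unfold_\gamma$ is a homomorphism. If $h:(X,\gamma)\to(Y,\delta)$ is a homomorphism, parametricity gives $\unfold_\delta\circ h=\unfold_\gamma$. In particular, $\unfold_{\out}\circ\unfold_\gamma=\unfold_\gamma$ for all $\gamma$, so $\unfold_{\out}$ is the identity. Uniqueness follows as before.
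\end{proof}

So far, the fixed points might grow with $\kappa$. To show that they do not, we label them by recursion on depth. If $\ell$ is a labelling of $W$, we write $\ell^\Gamma$ for the induced labelling of $\Gamma(W)$. As $\Gamma$ has no quantifier, this makes sense for every space $W$.

\begin{lem}\label{l_depth}
Let the parameters of $\Gamma$ carry gauges in $\kappa$-scales. Let $W$ be any space, let $s:W\to\Gamma(W)$ be continuous, and let $e$ be a labelling of $W$ in a $\kappa$-scale. Then $W$ has a labelling $\ell$ in a $\kappa$-scale such that, for all functions $x,x'$ from a countable set into $W$,
\begin{equation}\label{e_depth}
\ell x\preceq\ell x'\quad\text{implies}\quad ex\preceq ex'\ \text{ and }\ \ell^\Gamma sx\preceq\ell^\Gamma sx'.
\end{equation}
\end{lem}

\begin{proof}
The preorder $\ell^\Gamma y\le_n\ell^\Gamma y'$ on $\Gamma(W)$ depends only on $n$ and on the preorder $\trianglelefteq$ given by $\ell x\le_n\ell x'$ on $W$. Denote it by $\Gamma_n(\trianglelefteq)$. If $\trianglelefteq$ includes the specialisation order and has fewer than $\kappa$ classes, the same is true of $\Gamma_n(\trianglelefteq)$. Let $\trianglelefteq_0$ relate all points of $W$, and let $x\trianglelefteq_{n+1}x'$ mean that
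\[ x\trianglelefteq_nx',\qquad ex\le_nex',\qquad(sx,sx')\in\Gamma_n(\trianglelefteq_n). \]
These preorders make $W$ itself a $\kappa$-scale, and we let $\ell$ be the identity.
\end{proof}

\begin{prop}\label{p_size}
Let $\kappa\le\kappa'$ be suitable, and let the parameters of $\Gamma$ be $\kappa$-spaces. Then the initial algebra $I$ and the final coalgebra $Z$ of $\Gamma$ in $\cK_{\kappa'}$ are $\kappa$-spaces.
\end{prop}

\begin{proof}
We work in the model $\cK_{\kappa'}$, but we give the parameters gauges in $\kappa$-scales. Let $W$ be $I$ or $Z$, and let $s:W\to\Gamma(W)$ be the homeomorphism $\inn^{-1}$ or $\out$. Lemma~\ref{l_depth}, with $e$ constant, gives a labelling $\ell$ of $W$ in a $\kappa$-scale.

All families in this proof are over $\nat_\infty$. All links are at $\nat$ and refer to $\ell$ or $\ell^\Gamma$. It suffices to prove
\begin{equation}\label{e_goal}
\Delta W\link\Delta W.
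\end{equation}
Indeed, the canonical map $\beta\nat\to\nat_\infty$ is injective over $\nat$, so lemma~\ref{l_gauge}(2) then applies.

Let $Y$ be a $\kappa'$-family with all fibres equal to $W$. We define a family $Y^+$ with the same fibres by calling $x$ continuous if $sx$ is a continuous section of $\Gamma[Y]$. We have $\Gamma[\Delta W]=\Delta\Gamma(W)$, and $\xi$ occurs only positively. Hence proposition~\ref{p_types}(2) and \eqref{e_depth} show that
\begin{equation}\label{e_plus}
Y\link\Delta W\ \text{ implies }\ Y^+\link\Delta W,\qquad
\Delta W\link Y\ \text{ implies }\ \Delta W\link Y^+.
\end{equation}

\emph{The initial algebra.} Apply lemma~\ref{l_replace} to $\Delta I$, with all new fibres equal to $I$. We obtain a $\kappa'$-family $Y$ with $Y\link\Delta I$. By \eqref{e_plus} and lemma~\ref{l_replace}(2), every continuous section of $Y^+$ is one of $Y$. This says that the constant section $\inn$ of $(\Gamma\to\xi)[Y]$ is continuous. By theorem~\ref{t_model}(2), the map $\fold_{\inn}$ sends continuous sections of $\Delta I$ to continuous sections of $Y$. But $\fold_{\inn}$ is the identity. Together with $Y\link\Delta I$, this gives \eqref{e_goal}.

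\emph{The final coalgebra.} Choose a gauge $e$ for $Z$ in a $\kappa'$-scale, and let $\ell'$ be the labelling obtained from $e$ by lemma~\ref{l_depth} for $\kappa'$. Consider all families $Y$ with fibres $Z$ such that $\Delta Z\link Y$ and $\ell'$ is a gauge for $Y$. There is at least one: call a section over $u$ continuous if it is a probe on each set $u^{-1}(j)$, where $j\in\nat_\infty$.

Now let $Y$ be the intersection of all these families, so that a section is continuous for $Y$ if it is continuous for each of them. Condition (F3) holds because a test for any of them is a test for $Y$. The other conditions, including the link and the gauge, clearly pass to the intersection.

By \eqref{e_plus}, we have $\Delta Z\link Y^+$. By proposition~\ref{p_types}(3) and \eqref{e_depth} for $\ell'$, the labelling $\ell'$ is a gauge for $Y^+$. Hence every continuous section of $Y$ is one of $Y^+$. This says that the constant section $\out$ of $(\xi\to\Gamma)[Y]$ is continuous. By theorem~\ref{t_model}(2), the identity map $\unfold_{\out}$ sends continuous sections of $Y$ to continuous sections of $\Delta Z$. Together with $\Delta Z\link Y$, this gives \eqref{e_goal}.
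\end{proof}

We can now remove the cardinal from the statement.

\begin{thm}\label{t_fixed}
Every positive operation $\Gamma$ on $\cS$ has an initial algebra and a final coalgebra in $\cS$. If $\kappa$ is suitable and the parameters are $\kappa$-spaces, these are the interpretations of $\mu\Gamma$ and $\nu\Gamma$ in $\cK_\kappa$.
\end{thm}

\begin{proof}
Let $\kappa'\ge\kappa$ be suitable. The initial algebra in $\cK_{\kappa'}$ belongs to the full subcategory $\cK_\kappa$ by proposition~\ref{p_size}, so it is initial there as well. Hence the initial algebra in $\cK_\kappa$ is initial in every $\cK_{\kappa'}$. Every algebra in $\cS$ belongs to some $\cK_{\kappa'}$. The same argument applies to coalgebras.
\end{proof}

\begin{cor}\label{c_sharp}
Let $E$ be a compactly generated space, with no separation axiom assumed. The equation $X\cong[[X\Rightarrow E]\Rightarrow E]$ has a compactly generated solution if and only if $E$ is $T_0$.
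\end{cor}

\begin{proof}
If $E$ is $T_0$, apply theorem~\ref{t_fixed}. Otherwise $E$ has two points with the same neighbourhoods, and every function into this pair is continuous. The right hand side then has at least $2^{2^{|X|}}$ points.
\end{proof}

By the proof of lemma~\ref{l_encode}, it follows that a space which is not $T_0$ belongs to no parametric model with the usual function spaces. So theorem~\ref{t_model} is sharp as well.

We return to $qcb_0$ spaces, and let $\cS$ be the category of compactly generated $T_0$ spaces. For a strictly positive $\Gamma$, the fixed point $\varphi:\Gamma(X)\cong X$ of \cite[section~3]{Kob} is obtained from a transfinite chain. We need only the following features of the construction. There are $qcb_0$ spaces $X_\alpha$ and continuous maps $j_\alpha:X_\alpha\to X$ with $X_0=\emptyset$, $X_{\alpha+1}=\Gamma(X_\alpha)$ and $j_{\alpha+1}=\varphi\circ\Gamma(j_\alpha)$. At a limit ordinal, the image of $j_\alpha$ is the union of the earlier images, and some $j_\alpha$ is surjective.

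\begin{thm}\label{t_qcb}
The least and greatest fixed points of a positive operation $\Gamma$ with $qcb_0$ parameters are $qcb_0$ spaces. If $\Gamma$ is strictly positive, then Køber's fixed point is the initial algebra, both in $\cqcb$ and among all compactly generated $T_0$ spaces.
\end{thm}

\begin{proof}
The first statement is theorem~\ref{t_fixed} for $\kappa=\omega$, by lemma~\ref{l_small}(3).

Let $\Gamma$ be strictly positive. Let $h:I\to X$ be the algebra homomorphism, and let $f:I\to Z$ be its composite with the coalgebra homomorphism from $(X,\varphi^{-1})$. Then $\out\circ f\circ\inn=\Gamma(f)$. Let $i:V\to I$ be the inclusion of the subspace of those $x$ for which $f(x_n)\to f(x)$ always implies $x_n\to x$.

For each subexpression $\Gamma'$ of $\Gamma$, we show that $\Gamma'(f)(y_n)\to\Gamma'(f)(y)$ implies $y_n\to y$ whenever $y$ is in the image of $\Gamma'(i)$. This is clear for $\xi$ and for constants, and it passes to sums and products. Let $\Gamma'=D\to\Gamma''$, and put $y_\infty=y$. Since $\nat_\infty\times D$ is sequential, it is enough to show that $y_{n_m}(d_m)\to y(d)$ whenever $n_m\to\infty$ and $d_m\to d$. This convergence holds after applying $\Gamma''(f)$, and $y(d)$ is in the image of $\Gamma''(i)$. So it follows from the induction hypothesis.

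For $\Gamma'=\Gamma$, this shows that $V$ is a subalgebra of $I$. By initiality, $V=I$. Hence $h$ reflects convergence of sequences. It is therefore injective, as $I$ is $T_0$, and every continuous map from a sequential space into $X$ with values in $h[I]$ factors continuously through $h$.

If $j_\alpha=h\circ j$, then $j_{\alpha+1}=h\circ\inn\circ\Gamma(j)$. By transfinite induction, every $j_\alpha$ has its values in $h[I]$. Thus $h$ is surjective, and it is a homeomorphism.
\end{proof}

\begin{rem}
Theorem~\ref{t_fixed} shows that the types $\mu\Gamma$ and $\nu\Gamma$ have the same meaning in all models $\cK_\kappa$ which contain their parameters. We do not know whether this is true of every polymorphic type. In particular, theorem~\ref{t_model} gives a model containing any prescribed set of spaces, and we leave open whether there is a single model on the proper class of all spaces.
\end{rem}

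\appendix

\section{Proof of claims}\label{a_claims}

\subsection*{Lemma~\ref{l_replace}}

\begin{proof}[Proof of claim~\ref{cl_test}]
Let $y$ be a section of $Y$ over $u:H\to J$ which is not continuous. If (a) is false on $H_a$, then $y$ fails the test over $H_a$ given by a suitable open subset of $Y_a$.

Suppose that (b) is false for a section $x$ of $X$ on $H_*\cup B$. Then $x$ fails a test $U$ for $X$ along some $v:G\to H_*\cup B$, so the set $C=\{g:x(vg)\notin U_g\}$ is not closed. Put $G_a=(uv)^{-1}(a)$. Over $G_*$, the families $X$ and $Y$ agree, and so do $xv$ and $yv$. Hence, if $C\cap G_*$ is not closed, $y$ fails the restriction of $U$ to $G_*$.

Assume that $C\cap G_*$ is closed. Each $C\cap G_a$ is closed as well, because $xv$ is constant on $G_a$. Let $W$ be given by lemma~\ref{l_thin}(1). For $g\in W$, put
\[ U'_g=\begin{cases}U_g&\text{if }g\notin C,\\ Y_{uv(g)}\setminus\down y(vg)&\text{if }g\in C.\end{cases} \]
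The set of $g\in W$ with $y(vg)\notin U'_g$ is $W\cap C$, which is not closed. It remains to show that $U'$ is a test for $Y$.

Let $w:F\to W$ be a map of bases, let $z$ be a continuous section of $Y$ over $uvw$, and put
\[ C'=\{p\in F:z(p)\notin U'_{w(p)}\},\qquad F_a=(uvw)^{-1}(a). \]
The map $w$ is constant on $F_a$, and the corresponding set $U'_g$ is open, so $C'\cap F_a$ is closed by (a). The set $C'\cap F_*$ is closed because $U$ is a test for $X$. Suppose that $C'$ is not closed. By lemma~\ref{l_thin}(1), there is a closed $W'\subseteq F_*\cup B'$, where $B'=W'\cap C'$ is an infinite transversal.

Define a section $x'$ of $X$ by $x'=z$ on $F_*$ and $x'=xvw$ on $B'$. For $p\in B'$ we have $z(p)\sqsubseteq y(vwp)$, and $vw$ maps $B'$ injectively into $B$. Hence $\ell z\preceq\ell x'$ on $B'$, and $x'$ is continuous by (b) for $z$. Since $U$ is a test for $X$, the set of $p\in W'$ with $x'(p)\notin U_{w(p)}$ is closed. But this set is $B'$, a contradiction.
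\end{proof}

\begin{proof}[Proof of claim~\ref{cl_gauge}]
Choose a gauge $e$ for $X$ and a gauge $e_a$ for each $Y_a$, all in $\LL$. Let $L$ be the scale of the given labellings $\ell$. We label $Y$ in the disjoint union of $\LL$ and $\LL\times L$, using $e$ over $J\setminus A$ and $(e_a,\ell)$ over $a\in A$.

Let $y'$ be a perturbation of a continuous section $y$ for these labels. Condition (a) holds for $y'$ because $e_a$ is a gauge. For (b), let $x'$ be a section of $X$ on $H_*\cup B$ with $x'=y'$ on $H_*$ and $\ell y'\preceq\ell x'$ on $B$. Let $x$ agree with $y$ on $H_*$ and with $x'$ on $B$. We have $\ell y\preceq\ell y'\preceq\ell x$ on $B$, so $x$ is continuous by (b) for $y$. Now $x'$ is a perturbation of $x$ for the gauge $e$, so it is continuous.
\end{proof}

\subsection*{Proposition~\ref{p_types}}

\begin{proof}[Proof of claim~\ref{cl_family}]
Condition (F1) and the equation $T[u^*X]=u^*T[X]$ are immediate from the definitions. We check (F2) and (F3). There is nothing to prove for variables and constants.

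\emph{Products and sums.} Condition (F2) is clear. A test for one factor gives a test for the product by taking preimages under the projection. In a sum, each of the two summands is a test, and each test for a summand is a test for the sum. A section which fails neither of the first two tests splits its domain into two clopen sets. If it is not continuous, one of its two restrictions fails a test for the corresponding summand.

\emph{The type $S\to T$.} Let $f$ be a section over a constant map $H\to J$ with value $j$. If $f$ is a probe, it is a continuous section because evaluation is continuous. Conversely, let $f$ be a continuous section. For every probe $x:G\to S[X_j]$ on a base, the map $(h,g)\mapsto f(h)(x(g))$ is continuous on $H\times G$. By lemma~\ref{l_small}(2), and since $H\times-$ preserves sums and quotient maps, the transpose of $f$ is continuous. This proves (F2).

If a section $f$ is not continuous, then after composing maps of bases we find $v:G\to H$, a continuous section $x$ of $S[X]$ and a test $U$ for $T[X]$, both over $uv$, such that $\{g:f(vg)(x(g))\in U_g\}$ is not open. The sets $\{\psi:\psi(x(g))\in U_g\}$ form a test which $f$ fails. This proves (F3).

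\emph{The type $\forall\xi.T$.} If a section $t$ is not uniform, then in the same way we find $v:G\to H$, a $\kappa$-family $Y$ over $G$ and a test $U$ for $T[(uv)^*X,Y]$ over the identity such that $\{g:t(vg)_{Y_g}\in U_g\}$ is not open. The sets $U'_g=\{r:r_{Y_g}\in U_g\}$ form a test, since every pullback of $Y$ is a $\kappa$-family, and $t$ fails this test. This proves (F3).

For (F2), let $D=(\forall\xi.T)[X_j]$. Uniform functions into $D$ are probes by the definition of its topology. Let $U'$ be a test over a constant map $G\to J$ with value $j$. The topology of $G\times D$ is final for the maps $\mathrm{id}_G\times r$ with $r$ uniform. By the definition of a test, the set $\{(g,d):d\in U'_g\}$ has an open preimage under each of them, so it is open. Hence no probe of $D$ fails a test. By (F3), every probe of $D$ defined on a base is uniform.
\end{proof}

\section{Notation list}\label{a_not}

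\begin{itemize}
\item $\cS$ is the category of compactly generated spaces with the chosen separation axiom.
\item $\cK_\kappa$ is its full subcategory of spaces with a pseudobase of size at most $\kappa$, and $\UU$ is a set containing a copy of each of them.
\item $F,G,H,J$ are bases, and $u,v,w$ are continuous maps between bases.
\item $\le_n$ are the preorders of a scale, and $\LL$ is the standard scale. The relation $\preceq$ means that each $\le_n$ holds with finitely many exceptions.
\item $H_*$ is the complement of the union of the disjoint clopen sets $H_a$.
\item $\Delta D$ is the constant family with fibre $D$, and $u^*X$ is the pullback of the family $X$.
\item $X\link X'$ means that $X$ is linked to $X'$.
\item $T[\rho]$, $T[R]$ and $T[X]$ are the interpretations of a type on spaces, relations and families.
\item $(I,\inn)$ and $(Z,\out)$ are the initial algebra and the final coalgebra of $\Gamma$.
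\end{itemize}

\end{document}
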